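\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Radial Limits of Bounded Nonparametric PMC Hypersurfaces\\ and the Concus--Finn Conjecture in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{pf}{\par\noindent{\bf Pf:} }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f$ be a bounded solution of the prescribed mean curvature equation
\[
{\rm div}\left(\frac{Df}{\sqrt{1+|Df|^{2}}}\right)=H(x,f)\qquad{\rm in}\ \ \Omega\subset\R^{n},
\]
where $n\ge2$ is arbitrary, $H$ is smooth and nondecreasing in $f$, and $\partial\Omega$ has an edge through $\cO$. If the edge is reentrant, we prove that the radial limits of $f$ at $\cO$ exist, depend only on the angle around the edge, and have the fan structure known in the plane. No boundary condition is needed. If the edge is convex with opening $2\alpha$, and the graph meets the two faces at angles with $|\gamma_1-\gamma_2|>\pi-2\alpha$, we prove that $f$ has a jump at $\cO$ and determine its fans exactly. This is the assertion of the Concus--Finn conjecture, which Lancaster proved for $n=2$.
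\end{abstract}

\section{Introduction and Statement of Main Theorems}

Let $\Omega\subset\R^n$, $n\ge2$, be an open set with the origin $\cO$ on its boundary. We study bounded solutions $f\in C^2(\Omega)$ of
\begin{equation}\label{PMC}
{\rm div}(Tf)=H(x,f)\quad\mbox{in }\Omega,\qquad Tf=\frac{Df}{\sqrt{1+|Df|^2}},
\end{equation}
where $H=H(x,t)\in C^\infty(\R^{n+1})$ and $H_t\ge0$. This covers minimal graphs, graphs of constant mean curvature, and the capillary equation $H=\kappa t+\lambda$ with $\kappa\ge0$. Write $x=(r\cos\theta,r\sin\theta,y)$ with $y\in\R^{n-2}$, put $e_\theta=(\cos\theta,\sin\theta,0)$, and let
\[
\cW=\{x:\ r>0,\ |\theta|<\alpha\}
\]
be the wedge of opening $2\alpha$.

Suppose first that $\alpha\in(\frac\pi2,\pi)$ and set $\alpha_0=\alpha-\frac\pi2$. All we ask of $\Omega$ is that
\begin{equation}\label{Balls}
B_R(Re_{\alpha_0})\cup B_R(Re_{-\alpha_0})\subset\Omega\qquad\mbox{for some }R>0 .
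\end{equation}
This holds, for instance, when $\partial\Omega$ has a reentrant edge with $C^2$ faces and tangent wedge $\cW$ at $\cO$.

\begin{thm}\label{ONE}
Let $\alpha\in(\frac\pi2,\pi)$, assume (\ref{Balls}), and let $f\in C^2(\Omega)$ be a bounded solution of (\ref{PMC}). There is a locally Lipschitz function $Rf$ on $(-\alpha,\alpha)$ such that
\[
\lim_{s\downarrow0}f(sx)=Rf(\theta),\qquad x=(r\cos\theta,r\sin\theta,y),
\]
uniformly on compact subsets of $\cW$. One of the following holds.

\noindent (i) $Rf$ is constant.

\noindent (ii) For some $-\alpha\le\alpha_1<\alpha_2\le\alpha$, $Rf$ is strictly monotone on $(\alpha_1,\alpha_2)$ and constant on each of $(-\alpha,\alpha_1]$ and $[\alpha_2,\alpha)$.

\noindent (iii) For some $-\alpha\le\alpha_1<\alpha_L<\alpha_R<\alpha_2\le\alpha$ with $\alpha_R-\alpha_L=\pi$, $Rf$ is strictly monotone, in opposite senses, on $(\alpha_1,\alpha_L]$ and $[\alpha_R,\alpha_2)$, and constant on each of $(-\alpha,\alpha_1]$, $[\alpha_L,\alpha_R]$ and $[\alpha_2,\alpha)$.
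\end{thm}

\noindent One consequence has no planar counterpart. At a reentrant vertex, such as a vertex of a cubical cavity in $\R^3$, the limit cannot depend on the direction.

\begin{cor}\label{COR}
Suppose $\Omega$ contains three balls $B_{|x_i|}(x_i)$ with $x_1,x_2,x_3$ linearly independent. For every bounded solution $f$ of (\ref{PMC}), $f(sx)$ converges to a constant as $s\downarrow0$, locally uniformly in $\bigcup_i\{x\cdot x_i>0\}$.
\end{cor}

At a convex edge we impose contact angle conditions. Let $\alpha\in(0,\frac\pi2)$. Suppose that near $\cO$ we have $\Omega=\{d_1>0\}\cap\{d_2>0\}$, where the $d_i$ are smooth and vanish at $\cO$, and the normals $\nu_i=-Dd_i/|Dd_i|$ satisfy $\nu_1(\cO)=e_{-\alpha-\pi/2}$ and $\nu_2(\cO)=e_{\alpha+\pi/2}$. Let $\partial_i\Omega\subset\{d_i=0\}$ be the two faces, with the edge excluded. We require
\begin{equation}\label{BC}
Tf\cdot\nu_i=\cos\gamma_i(x)\qquad\mbox{on }\partial_i\Omega,\quad i=1,2,
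\end{equation}
where the $\gamma_i(x)$ are smooth near $\cO$ with values in $(0,\pi)$. We write $\gamma_i=\gamma_i(\cO)$. In this setting $r,\theta,y$ are computed after a smooth local change of coordinates which fixes $\cO$, has the identity as derivative there, and takes $\Omega$ to $\cW$.

\begin{thm}\label{TWO}
Let $\alpha\in(0,\frac\pi2)$ and let $f\in C^2(\Omega)\cap C^1(\Omega\cup\partial_1\Omega\cup\partial_2\Omega)$ be a bounded solution of (\ref{PMC}) and (\ref{BC}).

\noindent (i) Suppose $|\gamma_1-\gamma_2|>\pi-2\alpha$. Then $f$ has no limit at $\cO$, and $|Df(x)|\to\infty$ as $x\to\cO$. More precisely, assume by symmetry that $\gamma_1<\gamma_2$, and put
\[
\alpha_1=-\alpha+\gamma_1\ <\ \alpha_2=\alpha-(\pi-\gamma_2).
\]
There is a continuous function $Rf$ on $[-\alpha,\alpha]$, strictly decreasing on $[\alpha_1,\alpha_2]$ and constant on each of $[-\alpha,\alpha_1]$ and $[\alpha_2,\alpha]$, such that
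\[
f(x)-Rf(\theta(x))\to0\qquad\mbox{as }x\to\cO\mbox{ in }\Omega,
\]
with no restriction on the manner of approach.

\noindent (ii) If $|\gamma_1-\gamma_2|<\pi-2\alpha$ and $|\gamma_1+\gamma_2-\pi|<2\alpha$, then $f$ is Lipschitz near $\cO$.
\end{thm}

For $n=2$, radial limits and their fans were found by Lancaster \cite{Lan85} and Elcrat and Lancaster \cite{ElL} under Dirichlet conditions, and by Lancaster and Siegel \cite{LS} under contact angle conditions. Entekhabi and Lancaster \cite{EL} showed that a reentrant corner needs no boundary condition, which is the planar case of Theorem \ref{ONE}; see also \cite{EL2}. Concus and Finn (see \cite{CF}) conjectured the discontinuity in Theorem \ref{TWO}(i) for planar domains, and Lancaster proved it in \cite{Lan10}; see also \cite{Lan12}. These proofs use conformal parameters on the graph. When $n\ge3$ such parameters are not available, and blow-up limits of the graph could a priori be curved or singular. For $n\ge3$, Lancaster and Melin \cite{LM} constructed discontinuous solutions of Dirichlet problems. Korevaar \cite{Kor87} and Lieberman \cite{Lie} proved gradient bounds at corners for compatible data; Theorem \ref{TWO}(ii) is a result of that kind, included because it falls out of the proof. We know of no earlier version of Theorem \ref{ONE} or Theorem \ref{TWO}(i) for any $n\ge3$.

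Both proofs rest on the vertical component $u$ of the unit normal, which is a positive supersolution of the Jacobi equation up to a lower order term. For Theorem \ref{ONE} we show that the best linear lower bounds for $u$ at a point above $\cO$ determine the blow-up at that point. Applying the maximum principle to $u$ follows Korevaar \cite{Kor86}. Improving an optimal linear bound by a barrier is an idea found in \cite{HS,CS,EW}. For Theorem \ref{TWO} we estimate $\sqrt{1+|Df|^2}-V\cdot Df$, where $V\cdot\nu_i=\cos\gamma_i$. This quantity is classical when $|V|<1$ \cite{Ura,Ger}, and it is paired with $u$ in \cite{ELZ} to classify cones in a half-space. We use it when $|V|>1$, where it changes sign, and we exploit the fact that the component of $V$ along the edge is arbitrary. The use of stability to run De Giorgi's iteration on a function of the normal is in the spirit of Bellettini \cite{Bel}. Blow-up arguments at capillary corners go back to Simon \cite{Sim} and Tam \cite{Tam}.
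\vspace{3mm}

\noindent{\bf Remark:} {\it One ball would not suffice in (\ref{Balls}), as the example of \cite{Lan89}, extended trivially in $y$, shows. The planar results cited above allow less regular data than we do. They also cover $\alpha=\frac\pi2$ and the borderline cases $|\gamma_1-\gamma_2|=\pi-2\alpha$ and $|\gamma_1+\gamma_2-\pi|=2\alpha$, which we do not treat.}

\section{Proof of Theorem \ref{ONE}}

Points of $\R^{n+1}$ are written $z=(x,t)$. Let $M$ be the graph of $f$, let $E=\{t<f(x)\}$, and set
\[
u=(1+|Df|^2)^{-1/2},\qquad N=(Tf,-u).
\]
Thus $N$ is the inner unit normal of $E$. Let $\nabla$, $\Delta$ and $A$ be the gradient, Laplacian and second fundamental form of $M$, and put $J=\Delta+|A|^2$. We work near $\cO$, where $|H|+|DH|\le\Lambda$ on $M$. The standard identities $\Delta z=-HN$ and $JN=\nabla H$ give
\begin{equation}\label{Jac}
Ju=-H_t-u\,N\cdot DH,\qquad\mbox{so}\qquad Ju\le\Lambda u,\quad |Ju|\le2\Lambda .
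\end{equation}

Set $\cD=\cW\times\R$. Let $P_\phi\subset\R^{n+1}$ be the half-hyperplane $\{r>0,\ \theta=\phi\}$. A {\it blow-up} is an $L^1_{loc}(\cD)$ limit of sets $(E-p_j)/s_j$, where $p_j=(\cO,t_j)$ and $s_j\downarrow0$. If all $p_j=p$, it is a blow-up {\it at} $p$. We write $M_j=(M-p_j)/s_j$. A {\it blow-down} of a set $E'$ is a limit of $E'/R_j$ with $R_j\to\infty$. We pass to subsequences without comment.

The field $N$, extended independently of $t$, has bounded divergence. Hence $E$ is a $\Lambda$-minimizer of perimeter in $\Omega\times\R$, and the following known facts apply.
\vspace{1mm}

\noindent $(a_1)$ Blow-ups exist and locally minimize perimeter in $\cD$. The $M_j$ converge to the boundary $S$ of the blow-up in $\cD$ locally in Hausdorff distance, as varifolds, and in $C^2$ with multiplicity one near regular points. The same holds for blow-downs of minimizers. Singular sets have dimension at most $n-7$. (See \cite{Mag}.)

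\noindent $(a_2)$ The components of a minimizing boundary $S$ are locally finite, and each has connected regular part \cite{Ilm}. So if $S$ contains an open piece of a hyperplane $L$, then the corresponding component of $L\cap\cD$ is a component of $S$ without singular points.

\noindent $(a_3)$ A smooth function whose Hessian has negative trace on every hyperplane has no local minimum on $S$. If $S$ locally touches a hyperplane from one side, it contains an open piece of that hyperplane \cite{SW}.

\noindent $(a_4)$ If $v\ge0$ and $\Delta v\ge-c_j$ weakly on $M_j\cap B_{\delta}(z)$, where $z\in M_j$, $c_j\ge0$ and $B_\delta(z)\Subset\cD$, then $v(z)\le C_\delta\big(c_j+\int_{M_j\cap B_\delta(z)}v\big)$ \cite{MS}.
\vspace{2mm}

We now construct barriers. Throughout this section $a,b\in(-\alpha_0,\alpha_0)$. For $p=(\cO,t_0)$ put
\[
\ell_a=r\cos(\theta-a),\qquad q_p=nr^2-|y|^2-(t-t_0)^2,\qquad F=\ell_a+Kq_p .
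\]
The half-spaces $\{\ell_a>0\}$ cover $\cW$. The Hessian of $q_p$ has trace at least $2n-2(n-1)=2$ on every hyperplane.

Let $K\ge K_a$ and $\epsilon\le\epsilon_a$, with $K_a$ large and $\epsilon_a$ small, and suppose $0<|z-p|\le\epsilon/K$. Then $|DF|\le2$, and therefore
\begin{equation}\label{Sub}
\Delta F\ge2K-2\Lambda>\Lambda|F|\qquad\mbox{on }M .
\end{equation}
If moreover $F(z)\ge0$, then $\cos(\theta-a)\ge-n\epsilon$ and $K|z-p|^2\le2r$. It follows that $\max(\ell_{\alpha_0},\ell_{-\alpha_0})\ge c_ar>|x|^2/(2R)$, so $x\in\Omega$ by (\ref{Balls}). This is why no boundary condition is needed. The set
\[
\Sigma_a=\{z:\ |z|=1,\ \ell_a+\epsilon q_0\ge0\}
\]
is a compact subset of $\cD\cap\{\cos(\theta-a)\ge-n\epsilon\}$. It depends on $\epsilon$, which we may decrease when convenient.

\begin{claim}\label{Comp}
Let $K\ge K_a$, $s\le\epsilon_a/K$ and $m>0$. If $u\ge mF$ on $M\cap\partial B_s(p)$, then $u\ge mF$ on $M\cap B_s(p)$. If $F\le0$ on $M\cap\partial B_s(p)$, then $F\le0$ on $M\cap B_s(p)$.
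\end{claim}

\begin{pf}
The sets $M\cap\overline B_s(p)\cap\{F\ge c\}$ with $c>0$ are compact. A positive supremum of $mF-u$ would thus be attained at an interior point. There (\ref{Jac}) and (\ref{Sub}) give $\Delta(mF-u)>\Lambda(mF-u)>0$, which is impossible. The argument for $F$ is the same.
\end{pf}

Take $K=K_a$ and $s=\epsilon/K$. The projection of $p+s\Sigma_a$ is a compact subset of $\Omega$ that does not depend on $t_0$. So Claim \ref{Comp} applies with a constant $m$ independent of $t_0$. Choosing $t_0=f(x)$ gives
\begin{equation}\label{Grad}
u(x)\ge c_a\big(\ell_a(x)-K_a|x|^2\big)\qquad\mbox{near }\cO .
\end{equation}
Hence the functions $f(s\,\cdot)$ are locally uniformly Lipschitz in $\cW$ as $s\downarrow0$.

The second part of Claim \ref{Comp} has the following consequence.
\vspace{1mm}

\noindent $(*)$ {\it If $f(s_je_a)\to t$ for some $s_j\downarrow0$, then $M$ meets $(\cO,t)+s\Sigma_a$ for every small $s$.}
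\vspace{1mm}

\noindent Indeed, take $K=\epsilon/s$ and center $p_j=(\cO,f(s_je_a))$. For large $j$, $F$ is positive at the point of $M$ over $s_je_a$. So $M$ meets $p_j+s\Sigma_a$, and we let $j\to\infty$.

For $p=(\cO,t)$ define
\[
m_a(t)=\sup\{m>0:\ u\ge m(\ell_a+Kq_p)\mbox{ on $M$ near $p$, for some }K\ge K_a\}.
\]
Then $m_a(t)\in(0,\infty]$, and Claim \ref{Comp} shows that for small $s$
\begin{equation}\label{Lower}
m_a(t)\ge\tfrac12\inf\{u/s:\ z\in M\cap(p+s\Sigma_a)\}.
\end{equation}
Before using $m_a$, we need a property of minimizers in $\cD$.

\begin{claim}\label{Geo}
Let $E'$ locally minimize perimeter in $\cD$, with boundary $S$.

\noindent (a) If $P_{\theta_1}\subset S$, then $S$ has no other point with $|\theta-\theta_1|<\pi$.

\noindent (b) Let $-\alpha<\theta_1<\theta_2<\alpha$. Suppose $S$ has no point with $\theta$ near $\theta_1$ or $\theta_2$, and $S'=S\cap\{\theta_1<\theta<\theta_2\}$ is nonempty. Let $\theta_*$ and $\theta^*$ be the infimum and supremum of $\theta$ on $S'$. Then the boundary of every blow-down meets this sector exactly in $P_{\theta_*}\cup P_{\theta^*}$. If $E'$ contains exactly one of $P_{\theta_1},P_{\theta_2}$, then $S'=P_{\theta_*}$. Otherwise $\theta^*-\theta_*\ge\pi$.
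\end{claim}

\begin{pf}
In case (a) let $S'=S\cap\{\theta>\theta_1\}$, assume it is nonempty, and define $\theta_*$ as in (b). In both cases $S'$ is open and closed in $S$, by $(a_2)$. Given $R_j\to\infty$, we first find $z_j\in S'$ such that $z_j/R_j$ tends to a point of $P_{\theta_*}$.

Choose $b$ with $|\theta_*-b|<\frac\pi2$, and put $v=r\sin(\theta-\theta_*)$ and $F_j=\ell_b+\epsilon q_0/R_j$. For small $\epsilon$, the difference $\theta-\theta_*$ stays in a compact subset of $[0,\pi)$ on $S'\cap\overline B_{R_j}\cap\{F_j\ge0\}$. In particular $v\ge0$ there. If the $z_j$ did not exist, we would have $v\ge cF_j$ on $S'\cap R_j\Sigma_b$ for some $c>0$ and all large $j$. By $(a_3)$ this inequality extends to $S'\cap B_{R_j}\cap\{F_j\ge0\}$. Letting $j\to\infty$ gives $v\ge c\ell_b$ on $S'\cap\{\ell_b>0\}$, which contradicts the definition of $\theta_*$.

(a) Suppose $\theta_*<\theta_1+\pi$. The boundary of a blow-down contains $P_{\theta_1}$ as a regular component. If $\theta_*=\theta_1$, the points $z_j/R_j$ contradict convergence with multiplicity one. If $\theta_*>\theta_1$, then by $(a_3)$ and $(a_2)$ this boundary contains $P_{\theta_*}$, and it has no point between $P_{\theta_1}$ and $P_{\theta_*}$. A sector of opening less than $\pi$ is not minimizing. To see this, cut from it a trapezoid whose short side is very near the vertex, multiplied by a large cube in the $(y,t)$ variables. This contradiction, and the symmetric one for $\theta<\theta_1$, prove (a).

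(b) By $(a_3)$ and $(a_2)$, the boundary of each blow-down contains $P_{\theta_*}$, and likewise $P_{\theta^*}$. Since $\theta^*-\theta_*<2\pi$, part (a) shows that it has no point between them, and that $\theta^*-\theta_*$ is either $0$ or at least $\pi$. The characteristic function changes across each of these half-hyperplanes, which gives the stated alternative.
\end{pf}

The next claim is the main step.

\begin{claim}\label{Key}
Suppose $m_a(t)<\infty$. There are an angle $\theta(t,a)\in(a-\frac\pi2,a+\frac\pi2)$ and a choice of sign with the following property. On any compact subset of $\{\ell_a>0,\ \theta\ne\theta(t,a)\}$, and for all small $s$, $\pm(f(sx)-t)$ has the sign of $\theta-\theta(t,a)$.
\end{claim}

\begin{pf}
Write $m=m_a(t)$. Take any blow-up at $p=(\cO,t)$, with boundary $S$. Regard $u_j=u/s_j$ and $w_j=u_j-m\ell_a$ as functions on $M_j$. By the definition of $m$, we have $w_j\ge-o(1)$ on bounded sets. By (\ref{Jac}), $Ju_j=O(s_j)$ and $\Delta w_j\le Cs_j$. Harnack's inequality lets us assume that, on each component of the regular part of $S$, $u_j$ converges locally uniformly either to $+\infty$ or to a solution of $Ju_\infty=0$. By (\ref{Grad}), $u_\infty\ge c_b\ell_b$ for every $b$. In particular $u_\infty>0$.

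Suppose that $\lim w_j>0$ at every regular point. Fix a compact neighborhood of $\Sigma_a$ in $\cD$. The area of $\{w_j<2c\}$ in this neighborhood is as small as we like if $c>0$ is small and then $j$ is large. Applying $(a_4)$ to $(2c-w_j)_+\le3c$, we get $w_j\ge c$ on $M_j\cap\Sigma_a$. Choose $m_1>m-\frac c4$ and $K_1\ge K_a$ with $u\ge m_1(\ell_a+K_1q_p)$ near $p$. For large $j$,
\[
u\ge m_1(\ell_a+K_1q_p)+\frac c4\Big(\ell_a+\frac{\epsilon}{s_j}q_p\Big)\qquad\mbox{on }M\cap\partial B_{s_j}(p).
\]
On $p+s_j\Sigma_a$ this follows from $w_j\ge c$. On the rest of the sphere the last term is negative. The right side equals $(m_1+\frac c4)(\ell_a+Kq_p)$ with $K_1\le K\le\epsilon/s_j$. So Claim \ref{Comp} gives $m\ge m_1+\frac c4>m$, a contradiction.

Hence the nonnegative superharmonic function $u_\infty-m\ell_a$ vanishes at a regular point, and so on a component of the regular part. There $|A|^2u_\infty=0$. By $(a_2)$ we obtain a hyperplane $L$ and a component $L'\subset S$ of $L\cap\cD$ on which $m\ell_a=u_\infty>0$.

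If $L$ were not parallel to $\{r=0\}$, then $L'$ would project onto the whole planar sector $|\theta|<\alpha$, where $\ell_a$ changes sign. So $L'$ is the product of $\R^{n-1}$ with a line, or with a ray starting on the boundary of the sector. On a line, $\ell_a$ would be constant, contrary to $m\ell_a\ge c_b\ell_b$ for $b\ne a$. A ray must start at the vertex, because $\ell_a<0$ on the two sides of the sector. Thus $L'=P_\phi$ with $|\phi-a|<\frac\pi2$. By Claim \ref{Geo}(a), $S\cap\{\ell_a>0\}=P_\phi$.

Now let $b$ be near $a$. On $P_\phi$ we have $m_b(t)\ell_b\le u_\infty$, so $m_b(t)<\infty$. The argument above, applied to $b$, shows that equality holds on $P_\phi$. Therefore
\[
\frac{m_b(t)}{m_a(t)}=\frac{\cos(\phi-a)}{\cos(\phi-b)} .
\]
The left side does not depend on the blow-up, and the derivative of the right side at $b=a$ is $-\tan(\phi-a)$. So $\phi=:\theta(t,a)$ is the same for all blow-ups at $p$. By $(a_1)$, for small $s$ the function $f(s\,\cdot)-t$ has opposite strict signs on given compact sets on the two sides of $P_\phi$. By continuity these signs do not depend on $s$.
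\end{pf}

\begin{claim}\label{Int}
Suppose $f(s_j\,\cdot)\to g$ locally uniformly in $\cW$, and let $\sigma:[0,1]\to\{\ell_a>0\}\subset\R^n$ be a smooth curve. Then $m_a$ has an integrable majorant on the interior of the interval $g(\sigma([0,1]))$.
\end{claim}

\begin{pf}
Put $h_j=f(s_j\sigma)$. Let $\bar m_j(t)$ be the minimum of $u(s_j\sigma)/(s_j\ell_a(\sigma))$ over $\{h_j=t\}$, or $0$ if this set is empty. For $t$ in the stated open interval, $m_a(t)\le\liminf\bar m_j(t)$ by the definition of $m_a$. Since $|h_j'|\le s_j|\sigma'|/u$,
\[
\int\bar m_j\,dt\le\int_0^1\bar m_j(h_j)\,|h_j'|\le\int_0^1\frac{|\sigma'|}{\ell_a(\sigma)} .
\]
Fatou's lemma finishes the proof.
\end{pf}

\noindent{\bf Existence of the radial limits.}
Let $g$ be any subsequential limit of $f(s\,\cdot)$. By Claim \ref{Int}, Claim \ref{Key} applies to almost every $t$ in $g(\{\ell_a>0\})$. For such $t$, in the half-space $\{\ell_a>0\}$, we have $g\ge t$ on one side of $\theta=\theta(t,a)$ and $g\le t$ on the other. As $g$ is continuous, it depends only on $\theta$ and is monotone on each interval $(a-\frac\pi2,a+\frac\pi2)$.

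Let $\mathcal T$ be the set of all angles $\theta(t,a)$ with $m_a(t)<\infty$. Every limit $g$ satisfies $g(\theta(t,a))=t$. Every limit is also constant on each interval that misses $\mathcal T$. So if $\mathcal T\neq\emptyset$, the limit is unique.

If $\mathcal T=\emptyset$, all limits are constants. If $t$ is one of them, then $(*)$ shows that every limit takes the value $t$. Again the limit is unique. We call it $Rf$. It is locally Lipschitz by (\ref{Grad}).

\begin{claim}\label{Fan}
Let $[\alpha_L,\alpha_R]\subset(-\alpha,\alpha)$, with $\alpha_L<\alpha_R$, be a maximal interval on which $Rf$ has a constant value $t_0$. Then $\alpha_R-\alpha_L=\pi$, and $Rf-t_0$ has the same sign just to the left and just to the right of this interval.
\end{claim}

\begin{pf}
Choose $\delta>0$ so that $Rf$ is monotone and different from $t_0$ on $(\alpha_L-\delta,\alpha_L)$ and on $(\alpha_R,\alpha_R+\delta)$. The boundary of a blow-up at $p=(\cO,t_0)$ misses these two sectors. It does have points between them. If $\alpha_R-\alpha_L<\pi$, this is because $Rf$ is monotone near $[\alpha_L,\alpha_R]$. Otherwise it follows from $(*)$, with $a=\frac12(\alpha_L+\alpha_R)$ and $\epsilon$ small.

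A blow-down of a blow-up at $p$ is again a blow-up at $p$, by a diagonal argument. So Claim \ref{Geo}(b) provides scales $s_j$ giving a blow-up $E_\infty$ at $p$ whose boundary in $\{\alpha_L-\delta<\theta<\alpha_R+\delta\}$ is $P_{\theta_*}\cup P_{\theta^*}$. We show that $\theta_*=\alpha_L$.

Suppose $\theta_*>\alpha_L$. Replacing $f$ by $-f$ if necessary, assume $Rf<t_0$ to the left of $\alpha_L$. Then $E_\infty$ misses the sector $(\alpha_L-\delta,\theta_*)$ and contains a sector beginning at $\theta_*$. Fix $a$ with $|\alpha_L-a|<\frac\pi2$. Choose $\tau<\theta_*-\alpha_L$ so small that
\[
I=[\alpha_L-\tau,\alpha_L+\tau]\subset(a-\tfrac\pi2,a+\tfrac\pi2),\qquad Rf(\alpha_L-\tau)>Rf(\alpha_L-\tfrac\delta2).
\]
Choose $\epsilon$ so small that each angle occurring on $\Sigma_a$ differs from each angle in $I$ by less than $\pi$. For large $j$, the function $h_j(\theta)=f(s_je_\theta)$ is less than $t_0$ on $I$.

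Let $\phi_j\to\phi$ in $I$. Consider the blow-up $E'$ with the same scales $s_j$ and with centers $(\cO,h_j(\phi_j))$. It contains $E_\infty$, it misses the sector $(\alpha_L-\delta,\alpha_L-\frac\delta2)$, and $e_\phi$ lies on its boundary. By Claim \ref{Geo}, this boundary contains $P_\phi$, has no other point near $\Sigma_a$, and has $E'$ on the side of larger $\theta$. Smooth convergence gives
\[
h_j'(\phi_j)=(1+o(1))\,s_j/u(s_je_{\phi_j}).
\]
Harnack's inequality for $u/s_j$, together with (\ref{Grad}) and (\ref{Lower}), gives
\[
u(s_je_{\phi_j})/s_j\le Cm_a(h_j(\phi_j))
\]
for large $j$, where $C$ does not depend on the sequence $\phi_j$. Since that sequence was arbitrary, for large $j$ we have $h_j'>0$ and $1\le2Cm_a(h_j)h_j'$ throughout $I$.

By Claim \ref{Int}, $m_a$ has an integrable majorant $\bar m$ on $(Rf(\alpha_L-\tau),t_0)$. Integration over $[\alpha_L,\alpha_L+\tau]$ gives
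\[
\tau\le2C\int_{h_j(\alpha_L)}^{t_0}\bar m\,dt\longrightarrow0,
\]
which is absurd. Thus $\theta_*=\alpha_L$, and in the same way $\theta^*=\alpha_R$.

Claim \ref{Geo}(b) now gives the statement about signs, and $\alpha_R-\alpha_L\ge\pi$. If this inequality were strict, we could choose $a$ and $\epsilon$ with $\Sigma_a\subset\{\alpha_L<\theta<\alpha_R\}$. By $(*)$, the boundary of $E_\infty$ would meet $\Sigma_a$, which it does not.
\end{pf}

Since $2\alpha<2\pi$, there is at most one interval as in Claim \ref{Fan}. Remove it, and remove the maximal intervals of constancy that end at $\pm\alpha$. On each remaining interval $Rf$ is locally monotone and nowhere locally constant, hence strictly monotone. This gives (i), (ii) or (iii), and completes the proof of Theorem \ref{ONE}.

To obtain Corollary \ref{COR}, apply Theorem \ref{ONE} to each pair of balls, after a rotation. In $\{x\cdot x_1>0\}$ the limit of $f(s\,\cdot)$ is invariant under translations in $\{x_1,x_2\}^\perp$ and in $\{x_1,x_3\}^\perp$. These subspaces span $x_1^\perp$. The limit is also invariant under dilations, so it is constant there. The same holds in the other two half-spaces, and they overlap.

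\section{Proof of Theorem \ref{TWO}}

We keep the notation $M,E,N,u,J,\cD,P_\phi$, as well as (\ref{Jac}) and $(a_1)$--$(a_3)$. We work in a small neighborhood of $\cO$.

Let $\Pi(x)\subset\R^{n+1}$ be the plane spanned by $\nu_1(x)$ and $\nu_2(x)$. For $\xi\in\R^{n+1}$, let $\xi^\perp$ be the component orthogonal to $\Pi(x)$. Define $V(x)\in\Pi(x)$ by $V\cdot\nu_i=\cos\gamma_i(x)$. Since $\nu_1\cdot\nu_2=-\cos2\alpha$ at $\cO$,
\[
\sin^2(2\alpha)\big(|V(\cO)|^2-1\big)=\big(\cos2\alpha+\cos(\gamma_1+\gamma_2)\big)\big(\cos2\alpha+\cos(\gamma_1-\gamma_2)\big).
\]
The inequality $|\gamma_1+\gamma_2-\pi|<2\alpha$ is assumed in (ii), and it follows from the hypothesis of (i). Hence $|V(\cO)|>1$ in case (i) and $|V(\cO)|<1$ in case (ii).

The same inequality says that the angle $\pi-2\alpha$ between the normals is less than both $\gamma_1+\gamma_2$ and $(\pi-\gamma_1)+(\pi-\gamma_2)$. So there are constant vectors $V^\pm$ such that, near $\cO$,
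\begin{equation}\label{Coer}
|V^\pm|\le\sigma<1,\qquad V^-\cdot\nu_i\le\cos\gamma_i(x)\le V^+\cdot\nu_i\quad(i=1,2).
\end{equation}
Call a unit vector $\nu$ {\it admissible} at $x$ if it is a nonnegative combination of $\nu_1(x)$ and $\nu_2(x)$. By (\ref{Coer}), $|V\cdot\nu|\le\sigma$ for admissible $\nu$.

For a constant vector $\zeta\in\R^{n+1}$, define functions homogeneous of degree one in $\xi$ by
\[
\psi_\zeta(x,\xi)=|\xi|-V\cdot\xi-\zeta\cdot\xi^\perp,\qquad
\Phi(x,\xi)=\big(\psi_0^2+|\xi^\perp|^2+\chi(\xi)\big)^{1/2}.
\]
Here $\chi\ge0$ is smooth away from $0$, homogeneous of degree two, and chosen as follows. In case (ii) take $\chi=0$. In case (i), at $x=\cO$, the function $\psi_0^2+|\xi^\perp|^2$ vanishes at exactly two unit vectors, namely those $\xi\in\Pi$ with $V\cdot\xi=1$. They do not belong to the compact set
\[
\mathcal N=\{\xi:\ |\xi|=1,\ (\xi-V(\cO))\cdot\nu=0\mbox{ for some $\nu$ admissible at }\cO\}.
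\]
Indeed, for such a vector $\xi-V$ is nonzero and orthogonal to $\xi$, which would force $\nu=\pm\xi$ and $|V\cdot\nu|=1$. We take $\chi$ positive at these two vectors and zero near $\mathcal N$. In both cases $\Phi$ is smooth and positive for $x$ near $\cO$ and $\xi\neq0$.

On a graph, $\psi_\zeta$ and $\Phi$ are evaluated at $(x,N)$. For $k\ge0$ put
\[
w=\frac{\psi_\zeta-ku}{\Phi}.
\]
This function is bounded above independently of $k$. Our main estimate is a mean value inequality for $w$ that holds across the edge.

\begin{claim}\label{MV}
Fix $\zeta$. There are $\delta_0,c_0,s_0>0$, independent of $k$, with the following property. Let $p=(\cO,t)$ with $|t|\le\sup|f|$, and let $\delta\ge0$, $\delta+b\le\delta_0$ and $0<s\le\min(b,s_0)$. If
\[
\int_{M\cap B_s(p)}(w-\delta)_+^2<c_0b^2s^n,
\]
then $w\le\delta+b$ on $M\cap B_{s/2}(p)$.
\end{claim}

\begin{pf}
{\it Step 1: Rounding the edge.} Let $\rho$ be a smooth even convex function with $\rho(s)=|s|$ for $|s|\ge1$ and $\rho(0)>0$. Put
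\[
d^\epsilon=\tfrac12\big(d_1+d_2-\epsilon\rho((d_1-d_2)/\epsilon)\big).
\]
The outer normal $\nu$ of $\{d^\epsilon>0\}$ is admissible. Let $\omega=Dd_1-Dd_2\in\Pi$. For vectors $\xi,\xi'$ tangent to $\{d^\epsilon=0\}\times\R$ with bounded horizontal parts,
\begin{equation}\label{II}
\xi'\cdot\partial_\xi\nu=\lambda\,(\omega\cdot\xi)(\omega\cdot\xi')+O(1),\qquad\lambda=\lambda(x,\epsilon)\ge0,
\end{equation}
where $O(1)$ is uniform in $\epsilon$. The sign of $\lambda$ is where convexity of the edge enters.

Choose smooth $\tilde f_j\to f$ in $L^1$, then $\kappa_j\downarrow0$ with $\kappa_j\|\tilde f_j\|_{C^1}\to0$, and then $\epsilon_j=o(\kappa_j)$. Fix a small $R>0$. Let $G_j\subset\Omega\cap B_{3R}$ be smooth domains whose closures avoid the edge and which agree with $\{d^{\epsilon_j}>0\}$ in $B_{2R}$. The rounded part of the boundary has area $O(\epsilon_j)$. So we can choose smooth functions $\beta_j$ on $\partial G_j$ with
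\[
|\beta_j|<1,\qquad\beta_j=V\cdot\nu\ \mbox{ in }B_R,\qquad\|\beta_j-Tf\cdot\nu\|_{L^1(\partial G_j)}=O(\epsilon_j).
\]
On a smooth bounded domain, the capillary problem with smooth data, contact angle in $(0,\pi)$ and $H_t\ge{\rm const}>0$ has a solution that is smooth up to the boundary \cite{Ura,Ger}. Let $f_j$ be the solution of
\[
{\rm div}(Tf_j)=H(x,f_j)+\kappa_j(f_j-\tilde f_j)\ \mbox{ in }G_j,\qquad Tf_j\cdot\nu=\beta_j\ \mbox{ on }\partial G_j .
\]
Write $M^j$ for its graph, $N_j$ for its normal, and $W_j=\sqrt{1+|Df_j|^2}$.

Let $\tau(t)=\max(-L,\min(t,L))$, with $L>0$ arbitrary. Subtract the equations for $f_j$ and $f$, and test with $\tau(f_j-f)$. Since $H_t\ge0$,
\[
\tfrac12\int_{\{|f_j-f|<L\}}(W_j+u^{-1})|N_j-N|^2\,dx+\kappa_j\int_{G_j}(f_j-f)\,\tau(f_j-f)\,dx=o(\kappa_j).
\]
Hence $f_j\to f$ and $N_j\to N$ in measure. Away from the edge $u$ has a positive lower bound, so $|N_j-N|\ge c$ wherever $W_j$ is large. The displayed estimate therefore shows that, in bounded ranges of $t$, the area of $M^j$ does not concentrate away from the edge.

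Near the edge, test the equation for $f_j$ with $\varphi\,\tau(f_j)$, where $\varphi\ge0$ is a cutoff for the $\delta$-neighborhood of the edge. Using $H_t\ge0$ again,
\[
\int_{\{|f_j|<L\}}\varphi W_j\le C\int_{G_j}(\varphi+|D\varphi|)+C\int_{\partial G_j}\varphi\le C\delta .
\]
It follows that $M$ has finite area near $\cO$, and that
\[
\int_{M^j}g(z,N_j)\longrightarrow\int_Mg(z,N)
\]
for continuous $g$ whose support in $z$ is compact in $B_R\times\R$.

It is thus enough to prove the claim for $M^j$, with constants independent of $j$. In a bounded range of $t$ the prescribed curvatures are uniformly bounded in $C^1$ and nondecreasing in $t$, so (\ref{Jac}) holds uniformly. We now drop the index $j$.
\vspace{1mm}

{\it Step 2: Differential inequalities.} Let $\Psi(x,\xi)$ be smooth and homogeneous of degree one in $\xi$, and let $\varphi=\Psi(x,N)$. From $JN=\nabla H$ and $D_\xi\Psi\cdot N=\varphi$ we get, in an orthonormal frame,
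\[
J\varphi=\sum_iD^2_\xi\Psi(\partial_iN,\partial_iN)+O(1+|A|).
\]
In particular,
\begin{equation}\label{Inside}
J\psi_\zeta=|A|^2+O(1+|A|),\qquad|J\Phi|\le C(1+|A|^2).
\end{equation}

On $\partial M$ write $N\cdot\nu=V\cdot\nu=\cos\gamma$. The outer conormal is $\mu=(\nu-\cos\gamma\,N)/\sin\gamma$. Put
\[
\cB\varphi=\partial_\mu\varphi-\frac{\partial_\mu u}{u}\varphi .
\]
Suppose $\xi=D_\xi\Psi(x,N)$ is orthogonal to $\nu$. Then $\xi_0=\xi+(\varphi/u)(0,\dots,0,1)$ is orthogonal to both $\nu$ and $N$, so it is tangent to $\partial M$. By the symmetry of $A$,
\[
\cB\varphi=\xi_0\cdot\partial_\mu N+O(1)=\frac{\nu\cdot\partial_{\xi_0}N}{\sin\gamma}+O(1).
\]
Differentiate $(N-V)\cdot\nu=0$ along $\xi_0$. Since $V$ and $\nu$ do not depend on $t$, (\ref{II}) gives
\[
\cB\varphi=-\frac{\lambda}{\sin\gamma}(\omega\cdot\xi)\big(\omega\cdot(N-V)\big)+O(1).
\]
On $\partial M$ the normal $N$ is close to $\mathcal N$, so $\chi$ vanishes near $N$. Therefore
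\[
D_\xi\psi_\zeta=N-V-\zeta^\perp,\qquad D_\xi\Phi=\big(\psi_0\,(N-V)+N^\perp\big)/\Phi ,
\]
and both vectors are orthogonal to $\nu$. Setting $\Gamma=\lambda(\omega\cdot(N-V))^2/\sin\gamma\ge0$, we obtain
\begin{equation}\label{Bdry}
\cB\psi_\zeta=-\Gamma+O(1),\qquad|\cB\Phi|\le\Gamma+C,\qquad\cB u=0 .
\end{equation}

We also need a trace inequality. Let $e=\nu_1(\cO)+\nu_2(\cO)$ and $X=\Phi e-(e\cdot N)D_\xi\Phi$. The field $X$ is tangent to $M$ and satisfies $|{\rm div}_MX|\le C(1+|A|)$. On $\partial M$ we have $X\cdot\mu=\Phi\,e\cdot\nu/\sin\gamma\ge c$. The divergence theorem and the Michael--Simon inequality \cite{MS} now give, for compactly supported Lipschitz $g\ge0$,
\begin{equation}\label{Sob}
\int_{\partial M}g+\Big(\int_Mg^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C\int_M\big(|\nabla g|+(1+|A|)g\big).
\end{equation}

{\it Step 3: Iteration.} Let $0\le\delta\le\delta_0$, $h=(w-\delta)_+$ and $v=\Phi h=(\psi_\zeta-ku-\delta\Phi)_+$. Where $v>0$ we have $v\le C$ and $ku\le C$. So for small $\delta_0$, (\ref{Jac}), (\ref{Inside}) and (\ref{Bdry}) give
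\[
Jv\ge\tfrac12|A|^2-C,\qquad\cB v\le-\tfrac12\Gamma+C\qquad\mbox{where }v>0,
\]
with $C$ independent of $k$. Define
\[
Q(g)=\int_M(|\nabla g|^2-|A|^2g^2)-\int_{\partial M}\frac{\partial_\mu u}{u}g^2 .
\]
For smooth $\varphi$ and compactly supported Lipschitz $g$, integration by parts gives
\[
Q(g\varphi_+)=\int_M\varphi_+^2|\nabla g|^2-\int_Mg^2\varphi_+J\varphi+\int_{\partial M}g^2\varphi_+\cB\varphi .
\]
Let $\eta$ be a cutoff function. We apply this identity to the three factorizations $\eta\cdot v=(\eta v/u)\cdot u=(\eta h)\cdot\Phi$ and find
\begin{align*}
Q(\eta v)+\tfrac12\int_M\eta^2v|A|^2+\tfrac12\int_{\partial M}\eta^2v\Gamma&\le\int_Mv^2|\nabla\eta|^2+C\int_M\eta^2v+C\int_{\partial M}\eta^2v,\\
Q(\eta v)&\ge-C\int_M\eta^2v^2,
\end{align*}
\[
\int_M\Phi^2|\nabla(\eta h)|^2\le Q(\eta v)+C\int_M\eta^2v^2(1+|A|^2)+C\int_{\partial M}\eta^2v^2(1+\Gamma).
\]
Since $v\le C$, the first two inequalities control every term on the right of the third. Hence
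\[
\int_M\big(|\nabla(\eta h)|^2+\eta^2h|A|^2\big)\le C\int_M\big(h^2|\nabla\eta|^2+\eta^2h\big)+C\int_{\partial M}\eta^2h .
\]
Estimate the last term by (\ref{Sob}) with $g=\eta^2h$, and use Young's inequality. This gives
\begin{equation}\label{Cacc}
\int_M\big(|\nabla(\eta h)|^2+\eta^2h|A|^2\big)\le C\int_Mh^2|\nabla\eta|^2+C\int_{M\cap\{h>0\}}\eta^2 .
\end{equation}

Rescale $B_s(p)$ to the unit ball. The last term of (\ref{Cacc}) acquires a factor $s^2\le b^2$. Let $B^i$ be the ball of radius $\frac12+2^{-i-1}$, and put
\[
h_i=\big(w-\delta-(1-2^{-i})b\big)_+,\qquad Y_i=b^{-2}\int_{M\cap B^i}h_i^2 .
\]
The area of $\{h_{i+1}>0\}$ in $B^i$ is at most $4^{i+1}Y_i$. Let $\eta$ cut off between $B^{i+1}$ and $B^i$. H\"older's inequality, (\ref{Sob}) with $g=(\eta h_{i+1})^2$, and (\ref{Cacc}) yield
\[
Y_{i+1}\le C\,16^i\,Y_i^{1+1/n}.
\]
So $Y_i\to0$ if $Y_0<c_0$ with $c_0$ small, which is the claim.
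\end{pf}

As $k\to\infty$ we have $w\to-\infty$ at each point of $M$, so $\int_Mw_+^2\to0$ by dominated convergence. Put
\[
L_\zeta(k)=\limsup_{x\to\cO}w(x).
\]
This is a continuous function of $k$. Claim \ref{MV}, applied with $\delta=0$ at all heights $t$, shows that
\begin{equation}\label{Large}
\mbox{for each $b>0$,}\qquad L_\zeta(k)\le b\quad\mbox{for all large }k .
\end{equation}
In case (ii) we have $\psi_0\ge c\Phi$ near $\cO$. Then (\ref{Large}) with $b<c$ bounds $u$ from below near $\cO$. This proves (ii).

From now on we are in case (i), with $\gamma_1<\gamma_2$. We need $(a_1)$ up to the walls. The calibration by $N$, together with (\ref{BC}), shows that $E$ is a $\Lambda$-minimizer of the capillary energy
\[
P(E;\Omega\times\R)-\int_{\partial\Omega\times\R}\cos\gamma\;{\bf 1}_E .
\]
By (\ref{Coer}) and the divergence theorem, every $\varphi\in BV$ with compact support near $\{\cO\}\times\R$ satisfies
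\begin{equation}\label{Trace}
\Big|\int_{\partial\Omega\times\R}\varphi\cos\gamma\,\Big|\le\sigma\int_{\Omega\times\R}|D\varphi|,\qquad\sigma<1 .
\end{equation}
With (\ref{Trace}), the standard density and compactness arguments apply to the wedge as they do to a half-space (see \cite[\S2]{DM}, and \cite{Tam}). Namely, comparison with $E\setminus B_s$ and $E\cup B_s$ and the relative isoperimetric inequality show that $E$ and its complement in $\Omega\times\R$ have volume at least $cs^{n+1}$ in small balls centered on $\overline M$. Applied after cutting off near the walls, (\ref{Trace}) gives lower semicontinuity of the energy. Since $\sigma<1$, it also shows, by comparison with the limit, that no area is lost at the walls. Thus:
\vspace{1mm}

\noindent $(a_5)$ Blow-ups minimize the capillary energy in $\cD$ with the constant angles $\gamma_1,\gamma_2$. Hausdorff and varifold convergence hold locally in $\overline{\cD}$, and integrals of continuous functions of $N$ converge.

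\noindent $(a_6)$ Near $\mathcal H^{n-1}$-almost every point of $\overline S$ on the $i$th face, $\overline S$ is a $C^1$ hypersurface with boundary, on which $N\cdot\nu_i=\cos\gamma_i$ \cite{DM}.

\begin{claim}\label{Gauss}
Every limit $N_0$ of $N(x)$ as $x\to\cO$ lies in $\Pi(\cO)$ and satisfies $V(\cO)\cdot N_0\ge1$. In particular $|Df(x)|\to\infty$.
\end{claim}

\begin{pf}
It suffices to show that $L_\zeta(0)\le0$ for all $\zeta$, since then $1-V\cdot N_0\le\zeta\cdot N_0^\perp$ for all $\zeta$. Suppose $L_\zeta(0)>0$. By (\ref{Large}) and continuity, there is $k$ with $L_\zeta(k)=\delta\in(0,\delta_0)$. Choose $x_j\to\cO$ with $w(x_j)\to\delta$. Blow up with centers $p_j=(\cO,f(x_j))$ and scales $s_j=4|x_j|$.

On the regular part of the limit $S$, consider $\varphi=\psi_\zeta-ku-\delta\Phi$, with $x$ frozen at $\cO$ and $u=-N_{n+1}\ge0$. We have $\varphi\le0$. The error terms of Step 2 are absent, so
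\[
\Delta\varphi\ge\tfrac12|A|^2-|A|^2\varphi\ge\tfrac12|A|^2 .
\]
Suppose $\varphi$ vanishes somewhere. Then it vanishes on a component, and this component is flat. On it $u>0$, since otherwise $\psi_\zeta-k'u=\delta\Phi$ for every $k'$, contrary to (\ref{Large}). So the component is the intersection of $\cD$ with a nonvertical hyperplane, and it meets both faces. By $(a_6)$, the projection of its unit normal to $\Pi$ is $V(\cO)$. This is impossible because $|V(\cO)|>1$.

Hence $w<\delta$ almost everywhere on $S$, and
\[
\int_{S\cap B_2}(w-\delta+2b)_+^2=o(b^2)\qquad\mbox{as }b\downarrow0 .
\]
Fix a small $b$. By $(a_5)$, Claim \ref{MV} applies in $B_{s_j}(p_j)$ at the level $\delta-2b$ when $j$ is large. It gives $w(x_j)\le\delta-b$, a contradiction.
\end{pf}

Put $N_\theta=e_{\theta-\pi/2}$, the inner normal of the sector lying below the angle $\theta$. Taking inner products with $\nu_1$ and $\nu_2$ shows that
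\begin{equation}\label{V}
V(\cO)=N_{\alpha_1}+c_1e_{-\alpha}=N_{\alpha_2}-c_2e_{\alpha},\qquad c_1,c_2>0 .
\end{equation}
The unit vectors $N_0\in\Pi(\cO)$ with $N_0\cdot\nu_1=\cos\gamma_1$ are $\cos\gamma_1\,\nu_1\pm\sin\gamma_1\,e_{-\alpha}$. Only the one with the plus sign, which is $N_{\alpha_1}$, satisfies $V\cdot N_0\ge1$. The second face is similar. Therefore
\begin{equation}\label{Face}
N(x)\to N_{\alpha_i}\qquad\mbox{as }x\to\cO\mbox{ along }\partial_i\Omega .
\end{equation}

Let $t^-$ and $t^+$ be the lower and upper limits of $f$ at $\cO$. Then $(\cO,t)\in\overline M$ exactly when $t\in[t^-,t^+]$.

\begin{claim}\label{Trap}
Let $t\in[t^-,t^+]$ and $p=(\cO,t)$. Every blow-up at $p$ has the form $\cD\cap\{\theta<\theta_0\}$ with $\theta_0\in[\alpha_1,\alpha_2]$. If $\alpha_1<\theta'<\theta_0$, then $\theta>\theta'$ on $M$ near $p$. If $\theta_0<\theta'<\alpha_2$, then $\theta<\theta'$ on $M$ near $p$.
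\end{claim}

\begin{pf}
By Claim \ref{Gauss}, the blow-up is the product of $\R^{n-1}$ with a planar set, which minimizes the capillary energy in the sector $|\theta|<\alpha$. The boundary of this set consists of disjoint straight chords. A chord ending on the $i$th side, away from the vertex, has normal $N_{\alpha_i}$, as in (\ref{Face}). So every chord is a ray. There are finitely many, since the length of a minimizer grows at most linearly. Two neighboring rays would make an angle less than $\pi$, and cutting across the region between them would shorten the boundary. So there is just one ray, and by $(a_5)$ it starts at the vertex.

Let $\theta_0$ be its angle. By (\ref{V}), $V\cdot N_{\theta_0}>-1$. Hence the inner normal is $N_{\theta_0}$ and not $-N_{\theta_0}$. Sliding the endpoint of the ray along either side, minimality gives
\[
\cos(\theta_0+\alpha)\le\cos\gamma_1,\qquad\cos(\alpha-\theta_0)\le-\cos\gamma_2 .
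\]
That is, $\alpha_1\le\theta_0\le\alpha_2$.

Now let $\alpha_1<\theta'<\theta_0$, and let $s=s_j$ be one of the scales of this blow-up, with $j$ large. We use the coordinates in which $\Omega$ is a wedge, and write $z''=(y,t)$. For $|z_0''-p''|\le s/4$, consider on $\overline M\cap\overline B_s(p)$ the function
\[
F=r\sin(\theta'-\theta)+\frac\epsilon s\big(nr^2-|z''-z_0''|^2\big).
\]
If $\epsilon$ is small and then $j$ is large, the following hold uniformly in $z_0''$.
\begin{itemize}
\item $F<0$ on $\overline M\cap\partial B_s(p)$, by Hausdorff convergence to $\overline{P_{\theta_0}}$.
\item $F\le0$ on the edge and on the second face.
\item $\Delta F\ge\epsilon/s-C>0$ on $M$.
\item On the first face the outer conormal $\mu$ is close to $-e_{\alpha_1}$, by (\ref{Face}). So $\partial_\mu F\le-\sin(\theta'-\alpha_1)+C\epsilon+o(1)<0$.
\end{itemize}
Thus $F$ has no positive maximum, and $F\le0$. Given $z\in M\cap B_{s/4}(p)$, choose $z_0''=z''$. We get $\sin(\theta'-\theta)<0$, so $\theta>\theta'$. The last assertion follows on replacing $f$ by $-f$ and $\theta$ by $-\theta$.
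\end{pf}

Claim \ref{Trap} shows that $\theta_0$ is the same for all blow-ups at $(\cO,t)$. Call it $\Theta(t)$. The bounds of the claim hold in a full neighborhood of $p$, so $\Theta:[t^-,t^+]\to[\alpha_1,\alpha_2]$ is continuous. It is nonincreasing because $E$ is a subgraph.

Suppose $\Theta(t^+)>\theta'>\alpha_1$. In a small ball about $(\cO,t^+)$, the connected set $\{-\alpha<\theta<\theta'\}$ misses $M$ and meets $E$. So it lies in $E$, which contradicts $t^+=\limsup f$. Hence $\Theta(t^+)=\alpha_1$, and in the same way $\Theta(t^-)=\alpha_2$. Since $\alpha_1<\alpha_2$, we conclude that
\[
t^-<t^+ .
\]
Thus $f$ has no limit at $\cO$.

\begin{claim}
$\Theta$ is strictly decreasing.
\end{claim}

\begin{pf}
Suppose $\Theta\equiv\theta_0$ near some $t_0\in(t^-,t^+)$. By symmetry we may assume $\theta_0<\alpha_2$. By Claim \ref{Trap}, $\theta<\alpha_2$ on $M\cap B_{2s}((\cO,t_0))$ for small $s$.

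Since $|V\cdot\nu_1|<1$, Claim \ref{Gauss} shows that $N$ stays away from $\pm\nu_1$ near $\cO$. So $|\nabla d_1|\ge c$ on $M$ there. For $p=(\cO,t)$ with $|t-t_0|<s$, put
\[
F=d_1+Kd_1^2-|z-p|^2 .
\]
If $K$ is large and $s$ is small, then $\Delta F>\Lambda|F|$ on $M\cap B_s(p)$. We have $F\le0$ on the first face and on the edge, and $\overline M$ does not meet the second face in this ball. The part of $M\cap\partial B_s(p)$ where $F\ge0$ lies over a fixed compact subset of $\Omega$. As in Claim \ref{Comp}, it follows that $u\ge mF$ in the ball, with $m>0$ independent of $t$. Taking $t=f(x)$ gives
\[
u(x)\ge m\big(d_1(x)-|x|^2\big)\qquad\mbox{if }|x|<s\mbox{ and }|f(x)-t_0|<s .
\]

Fix $\tau\in(0,s)$ with $\Theta(t_0\pm\tau)=\theta_0$. Let $\delta>0$ be small, and then let $r$ be small. On $[\theta_0-\delta,\theta_0+\delta]$ the function $\theta\mapsto f(re_\theta)$ passes from above $t_0+\tau$ to below $t_0-\tau$. While it is between these values, its derivative is bounded by a constant $C$ independent of $\delta$ and $r$. So $\tau\le C\delta$ for every small $\delta$, which is false.
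\end{pf}

Define $Rf=\Theta^{-1}$ on $[\alpha_1,\alpha_2]$, $Rf=t^+$ on $[-\alpha,\alpha_1]$, and $Rf=t^-$ on $[\alpha_2,\alpha]$. Let $x_j\to\cO$ in $\Omega$, with $f(x_j)\to t$ and $\theta(x_j)\to\phi$. By Claim \ref{Trap}, $\phi\ge\Theta(t)$ unless $t=t^+$, and $\phi\le\Theta(t)$ unless $t=t^-$. In every case $Rf(\phi)=t$. Hence $f(x)-Rf(\theta(x))\to0$ as $x\to\cO$, and the proof of Theorem \ref{TWO} is complete.

\end{document}
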